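\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Def}{\mathrm{Def}}

\begin{document}

\title[Torelli theorem for irregular surfaces]{Weak local Torelli theorem for irregular surfaces of general type}
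\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the period map of weights one and two is locally finite at every minimal complex surface $S$ of general type which has a pencil of genus at least two, and at every such surface with $q(S) \ge 3$. When $q(S)=1$, we show that this can fail only if the Albanese fiber has non-cyclic image in $\pi_1(S)$. As a corollary, the period map is locally finite at all irregular $S$ with $K_S^2 < 4\chi(\CO_S)$. Nothing is assumed about the canonical system or the singular fibers. The bounds on $q(S)$ and on $K_S^2$ are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$.

\subsection{Motivation}
The Torelli problem asks how much of a variety is remembered by its Hodge structures. For curves, everything is. For surfaces of general type, even the weakest local form of the statement may fail: Todorov \cite{Todorov} constructed surfaces with $p_g=1$ and $q=0$ that move in positive dimensional families while their periods stay fixed. Positive results usually need an explicit description of the surface together with some ampleness, as in the work of Pardini on abelian covers \cite{Pardini_Period}.

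For irregular surfaces, the periods of $2$-forms do not suffice. Bauer and Catanese \cite{Bauer_Catanese} found components of the moduli space, formed by free quotients of products of curves, on which all fibers of the weight two period map have positive dimension. Garra and Zucconi \cite{Garra_Zucconi} showed that its differential may have a kernel even when the canonical bundle is very ample. Thus one should take weights one and two together. In this setting, Reider \cite{Reider} studied the infinitesimal problem for surfaces with globally generated cotangent bundle, and a global theorem for certain quotients of products was proved in \cite{Bauer_Catanese}. Rizzi and Zucconi \cite{Rizzi_Zucconi} gave a criterion, in terms of quadrics through the canonical image, for a family of irregular varieties to have birational fibers.

To our knowledge, no Torelli type theorem has been available for an arbitrary surface with an irrational pencil. Its $1$-forms may all come from the base, and its canonical system may have fixed components. We address the following two questions.
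\begin{itemize}
\item [(Q1)] Does an irrational pencil, or a large irregularity, prevent a surface of general type from moving with constant periods?
\item [(Q2)] If a surface with an irrational pencil does move in this way, what can be said about it?
\end{itemize}

\subsection{Main results}
We first fix the terminology.

\begin{defi}
A \emph{family} is a smooth projective morphism $\CS \to U$ onto a smooth connected quasi-projective variety whose fibers $S_t$ are minimal surfaces of general type. It has \emph{constant periods}, if the Hodge filtrations on $H^1(S_t, \CC)$ and $H^2(S_t, \CC)$ are locally constant. It is \emph{isotrivial}, if all $S_t$ are isomorphic.
\end{defi}

Our first result answers Question (Q1).

\begin{theorem}[Theorem \ref{thm: pencil} and \ref{thm: q3}] \label{thm: main1}
Let $S$ be a minimal surface of general type. Suppose that $S$ is fibered over a curve of genus at least two, or that $q(S) \ge 3$. Then every family with constant periods which has $S$ as a fiber is isotrivial.
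\end{theorem}

This is false for pencils over an elliptic curve. Our second result shows that the failure is always visible in the topology, and answers Question (Q2).

\begin{theorem}[Theorem \ref{thm: q1} and Corollary \ref{coro: slope}] \label{thm: main2}
Let $S$ be a minimal surface of general type with $q(S)=1$, and let $F$ be a smooth fiber of its Albanese map $S \to E$. Suppose that $S$ is a fiber of a non-isotrivial family with constant periods. Then
\begin{itemize}
\item [(1)] there is an isogeny $E' \to E$ such that the image of
$$
H_1(F, \ZZ) \to H_1(S \times_E E', \ZZ)
$$
is not cyclic;
\item [(2)] $K_S^2 \ge 4 \chi(\CO_S)$.
\end{itemize}
\end{theorem}

The equality in (2) occurs for every $\chi(\CO_S) \ge 2$ (Proposition \ref{prop: example1}). There are also non-isotrivial families with constant periods and $q=2$ (Proposition \ref{prop: example2}), so the bound in Theorem \ref{thm: main1} cannot be lowered. We do not classify the exceptions with $q = 2$.

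The proofs rest on the behavior of Euler characteristics under \'etale covers, which is also the basis of the covering arguments of Xiao \cite{Xiao} and Pardini \cite{Pardini}. Over a complete curve, the constancy of $H^{2,0}$ is a numerical condition: the Hodge bundle has degree zero. We show that it passes to sufficiently many cyclic \'etale covers, and the $2$-forms on these covers detect the whole surface. The relation between the monodromy of twisted cohomology and families of translates appears, for hypersurfaces in abelian varieties, in the work of Lawrence and Sawin \cite{Lawrence_Sawin}.

\subsection{A corollary}
Let $\Def(S)$ be the reduced base of the Kuranishi family of $S$, and let $\mathcal{P}_S$ be the local period map of weights one and two on it.

\begin{coro}[Corollary \ref{coro: finite}] \label{coro: main3}
Let $S$ be a minimal and irregular surface of general type satisfying one of the following:
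\begin{itemize}
\item [(1)] $S$ is fibered over a curve of genus at least two;
\item [(2)] $q(S) \ge 3$;
\item [(3)] $q(S)=1$, and the fundamental group of a smooth Albanese fiber has cyclic image in $\pi_1(S)$ (e.g., $\pi_1(S) \simeq \ZZ^2$);
\item [(4)] $K_S^2 < 4\chi(\CO_S)$.
\end{itemize}
Then $\mathcal{P}_S$ is a finite map germ.
\end{coro}

In particular, $\mathcal{P}_S$ is generically an immersion on every irreducible analytic subgerm of $\Def(S)$. We call this the \emph{weak local Torelli theorem}, since we do not claim that the differential is injective at every point.

\subsection{Outline}
In \S \ref{section: geometry}, we study the total space of a one-parameter family with constant periods. The main result there is Proposition \ref{prop: forms}, which produces many twisted $2$-forms on it. From these forms we deduce Theorem \ref{thm: main1} in \S \ref{section: Torelli}, and Theorem \ref{thm: main2} in \S \ref{section: q1}. The last section contains the proof of Corollary \ref{coro: main3} and the examples.

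\subsection{Notation and preliminaries} \label{subsection: notation}
A fibration has connected fibers. For an abelian variety $A$, we write $\hat{A} = \Pic^0(A)$. A torsion line bundle is always equipped with its unitary flat connection. We will use the following results.

\subsubsection*{Hodge bundles}
Let $\pi: X \to T$ be a semistable fibration from a smooth projective $3$-fold to a curve. By \cite[Theorem 2.6]{Kollar}, $R^i\pi_*\omega_{X/T}$ is locally free, and it is the canonical extension of the Hodge bundle with fibers $H^{2,i}(\pi^{-1}(t))$. If $\deg \pi_*\omega_{X/T} = 0$, then $H^{2,0}$ is locally constant over the smooth locus of $\pi$ \cite{Peters}. For every morphism $g$ from $X$ to a projective variety, we have $Rg_*\omega_X \simeq \bigoplus_j R^jg_*\omega_X[-j]$ by \cite[Theorem 3.1]{Kollar}.

\subsubsection*{Torsion points}
By Raynaud \cite{Raynaud}, the Zariski closure of any set of torsion points in an abelian variety is a finite union of translates of abelian subvarieties by torsion points.

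\subsubsection*{Generic vanishing}
Let $a: V \to A$ be a morphism from a smooth projective variety to an abelian variety. By the Chen--Jiang decomposition \cite{Chen_Jiang}, in the form of \cite[Theorem A]{PPS},
\begin{equation} \label{eq: CJ}
a_*\omega_V \simeq \bigoplus_j \left(q_j^*\CF_j \otimes L_j\right),
\end{equation}
where $q_j: A \to A_j$ is a quotient with connected kernel, $\CF_j$ is an M-regular sheaf on $A_j$, and $L_j \in \hat{A}$ is torsion. In particular, $a_*\omega_V \otimes \alpha$ has no higher cohomology for general $\alpha \in \hat{A}$.

\begin{lemma} \label{lem: generation}
The following statements hold:
\begin{itemize}
\item [(1)] If $a(V)$ has finite stabilizer in $A$, then $a_*\omega_V$ is M-regular.
\item [(2)] If $a_*\omega_V$ is M-regular and $D \subset \hat{A}$ is Zariski dense, then every fiber of $a_*\omega_V$ is spanned by the images of the spaces $H^0(V, \omega_V \otimes a^*\alpha)$ with $\alpha \in D$.
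\item [(3)] For general $\alpha \in \hat{A}$, we have $\sigma \wedge a^*\eta = 0$ for all $\sigma \in H^0(V, \Omega_V^2 \otimes a^*\alpha)$ and all $\eta \in H^0(A, \Omega_A^1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $a_*\omega_V$ is torsion free on $a(V)$, each nonzero summand in \eqref{eq: CJ} has support $a(V)$. Thus $\ker q_j$ stabilizes $a(V)$, and (1) follows.

For nonempty open $D$, (2) is \cite[Proposition 2.13]{Pareschi_Popa}. Over the open subset of $\hat{A}$ where the higher cohomology of $a_*\omega_V \otimes \alpha$ vanishes, the spaces of sections form a vector bundle. There, being annihilated by a given linear form on a given fiber is a closed condition on $\alpha$. This gives (2) for dense $D$.

On the open set where all $h^i(V, a^*\alpha^{-1})$ are minimal, every cohomology class deforms to first order with $\alpha$. By Green and Lazarsfeld \cite[\S 1]{Green_Lazarsfeld}, this means that the cup product with $a^*\overline{\eta} \in H^1(V, \CO_V)$ vanishes on $H^2(V, a^*\alpha^{-1})$. Complex conjugation gives (3).
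\end{proof}

\section{Geometry of $3$-folds fibered by surfaces with constant periods} \label{section: geometry}

\subsection{Setting} \label{subsection: setting}
Any two points of an irreducible variety lie on an irreducible curve. Thus it suffices to treat a family $\CS \to U$ with constant periods over a smooth curve. Fix a fiber $S = S_{t_0}$ and a non-constant morphism $S \to A$ to an abelian variety which is surjective on $H_1(-, \ZZ)$.

The monodromy on $H^*(S_t, \QQ)$ preserves a lattice and the Hodge metric, so it is finite. After a finite base change, we may assume that it is trivial, that $\CS \to U$ has a section, and that $\CS \to U$ extends to a semistable fibration
$$
\pi: X \to T
$$
with $X$ and $T$ smooth and projective. The relative Albanese variety of $\CS$ is now $\Alb(S) \times U$. Hence $S \to A$ extends to $\CS$, and therefore to a morphism
$$
a: X \to A.
$$
We keep this notation after any further finite \'etale base change of $T$, replacing $t_0$ by a point above it. For $\alpha \in \hat{A}$, set
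$$
\CW_\alpha = \pi_*(\omega_{X/T} \otimes a^*\alpha).
$$

\subsection{Periods of \'etale covers}

\begin{lemma} \label{lem: degree}
There exist a proper closed subset $\Sigma \subset \hat{A}$ and an integer $r$ such that $\CW_\alpha$ has rank $r$ and degree zero for every torsion point $\alpha \notin \Sigma$.
\end{lemma}

\begin{proof}
Let $g = (a, \pi): X \to A \times T$, let $\rho: A \times T \to T$ be the projection, and let $\CF = g_*\omega_{X/T}$. Write $\CR^i_\alpha = R^i\rho_*(\CF \otimes \alpha)$, so that $\CR^0_\alpha = \CW_\alpha$. By \S \ref{subsection: notation}, $\CR^i_\alpha$ is a direct summand of $R^i\pi_*(\omega_{X/T} \otimes a^*\alpha)$. When $\alpha$ is torsion, the latter sheaf is locally free, as one sees on the \'etale cover defined by $a^*\alpha$. When $\alpha = \CO_A$, it is a trivial bundle, because the variations of Hodge structure are constant. Thus $\deg \CR^i_{\CO_A} = 0$ for all $i$.

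Let $N$ be a line bundle on $T$ with $\chi(T, N) = 0$. By the Riemann--Roch theorem,
$$
\sum_i (-1)^i \deg \CR^i_\alpha = \chi(A \times T, \CF \otimes \alpha \otimes \rho^*N).
$$
The right hand side is independent of $\alpha$. Hence it is always zero.

Fix a general $t_1 \in U$. Then $\CF$ is flat over $t_1$ and restricts to $(a|_{S_{t_1}})_*\omega_{S_{t_1}}$ there. By generic vanishing and base change, the sheaves $\CR^i_\alpha$ with $i>0$ vanish near $t_1$ for $\alpha$ outside a proper closed subset $\Sigma$. If $\alpha$ is moreover torsion, they are locally free, thus zero. Therefore $\deg \CW_\alpha = 0$, and the rank of $\CW_\alpha$ is $r = \chi(\CF|_{A \times \{t_1\}})$.
\end{proof}

\begin{lemma} \label{lem: finite monodromy}
There is a Zariski dense set $D \subset \hat{A}$ of torsion points with the following property. For $\alpha \in D$, the spaces $H^0(S_t, \omega_{S_t} \otimes a^*\alpha)$ are preserved by the Gauss--Manin connection. The resulting local system extends to a local system $\WW_\alpha$ on $T$ of rank $r$ with finite monodromy, and $\CW_\alpha = \WW_\alpha \otimes \CO_T$.
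\end{lemma}

\begin{proof}
Let $D$ be the set of points of prime order none of whose nontrivial powers lies in $\Sigma$. By Raynaud's theorem, the torsion points of $\Sigma$ lie in finitely many torsion translates of proper abelian subvarieties $B_j \subset \hat{A}$. Thus $D$ contains every point of sufficiently large prime order outside $\bigcup_j B_j$, and $D$ is dense.

Let $\alpha \in D$ have order $\ell$, and let $X' \to X$ be the cyclic \'etale cover defined by $a^*\alpha$. The induced fibration $\pi': X' \to T$ is semistable, and
$$
\pi'_*\omega_{X'/T} = \bigoplus_{j=0}^{\ell-1} \CW_{\alpha^j}
$$
has degree zero by Lemma \ref{lem: degree}. Hence $H^{2,0}$ is locally constant for the smooth fibers of $\pi'$. So are its conjugate $H^{0,2}$ and the orthogonal complement $H^{1,1}$ of these two. As in \S \ref{subsection: setting}, the monodromy of $\pi'$ on $H^2$ is finite. The local monodromies are unipotent, thus trivial. The result follows by taking an eigenspace of the covering group.
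\end{proof}

\begin{lemma} \label{lem: characters}
After a finite \'etale base change of $T$, and after removing from $D$ its intersection with a proper closed subset, there exist morphisms $h_1, \ldots, h_k: T \to A$ such that, for every $\alpha \in D$, $\WW_\alpha$ is a direct sum of copies of the flat line bundles $h_1^*\alpha, \ldots, h_k^*\alpha$.
\end{lemma}

\begin{proof}
By Jordan's theorem, every finite subgroup of $\mathrm{GL}_r(\CC)$ has an abelian subgroup of index at most some $j(r)$. The group $\pi_1(T)$ has only finitely many subgroups of index at most $j(r)$. Pass to the cover defined by their intersection. Then every $\WW_\alpha$ has abelian monodromy, so it is a direct sum of torsion line bundles.

Let $\Gamma \subset \hat{A} \times \Pic^0(T)$ be the set of pairs $(\alpha, \beta)$ such that $\alpha \in D$ and $\beta$ is a summand of $\WW_\alpha$. It consists of torsion points. Thus each component of its closure $\overline{\Gamma}$ is a torsion translate of an abelian subvariety. Moreover, $\overline{\Gamma}$ is contained in the closed set
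$$
\left\{(\alpha, \beta) \mid H^0(X, \omega_{X/T} \otimes a^*\alpha \otimes \pi^*\beta^{-1}) \ne 0\right\},
$$
whose fiber over any $\alpha \in D$ is finite. Remove from $D$ the images of those components which do not dominate $\hat{A}$. Each remaining component $\Gamma_i$ is a torsion translate of an abelian subvariety mapping isogenously onto $\hat{A}$. Hence there are an integer $n>0$ and homomorphisms $\phi_i: \hat{A} \to \Pic^0(T)$ such that $\beta^n = \phi_i(\alpha)$ on $\Gamma_i$.

By duality, $\phi_i = u_i^*$ for a morphism $u_i: T \to A$. After an \'etale base change, we may write $u_i = nh_i$. Then, for $(\alpha, \beta) \in \Gamma_i$, the pull-back of $\beta$ differs from $h_i^*\alpha$ by an $n$-torsion line bundle. One more \'etale base change trivializes all $n$-torsion line bundles at once.
\end{proof}

\subsection{Twisted $2$-forms on $X$}
Adding a constant to $h_i$ does not change $h_i^*\alpha$. Thus we may assume that $h_i(t_0) = 0$ and that the $h_i$ are distinct. In particular, $h_i - h_j$ is non-constant for $i \ne j$. Set
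$$
a_i = a - h_i \circ \pi: X \to A.
$$
On each $S_t$, the map $a_i$ is a translate of $a$, so $a_i^*\alpha$ and $a^*\alpha$ have isomorphic restrictions to $S_t$.

\begin{prop} \label{prop: forms}
After shrinking the dense set $D$ and discarding some of the $h_i$, the following statements hold:
\begin{itemize}
\item [(1)] For all $\alpha \in D$ and $t \in U$, the restriction map
$$
\bigoplus_{i=1}^k H^0(X, \Omega_X^2 \otimes a_i^*\alpha) \to H^0(S_t, \omega_{S_t} \otimes a^*\alpha)
$$
is surjective.
\item [(2)] For all $\alpha \in D$, $\sigma \in H^0(X, \Omega_X^2 \otimes a_i^*\alpha)$ and $\eta \in H^0(A, \Omega_A^1)$, we have $\sigma \wedge a_i^*\eta = 0$.
\item [(3)] For all $i$ and all $t \in U$, we have $a_i(X) = a_i(S_t) = a(S)$.
\item [(4)] If $a(S)$ has finite stabilizer, then $k \le 1$.
\end{itemize}
\end{prop}

\begin{proof}
A summand $h_i^*\alpha$ of $\WW_\alpha$ gives a monodromy invariant class of type $(2,0)$ in the cohomology of $S_t$ with coefficients in the flat bundle $a_i^*\alpha$. Apply the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Deligne} on the \'etale cover of $X$ defined by $a_i^*\alpha$. It shows that this class is the restriction of a class on $X$, which we may take to be of type $(2,0)$. This proves (1). By Lemma \ref{lem: generation} (3) for the maps $a_i$, we obtain (2) after shrinking $D$.

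The restrictions of a form $\sigma$ as in (2) to the fibers $S_t$ make up a flat section. Thus they are either all zero or all nonzero. Discard the index $i$ if they are zero for every $\alpha \in D$ and every $\sigma$. This does not affect (1). For a remaining $i$, choose $\sigma$ with nonzero restrictions. At a general point $x \in X$, the kernel of $\sigma$ is a line in $T_xX$ transversal to the fiber $S_t$ through $x$. By (2), $da_i$ vanishes on this line. Hence $\dim a_i(X) = \dim a_i(S_t)$ for general $t$. The number $\dim a_i(S_t)$ is independent of $t \in U$, since it is detected by intersection numbers with the pull-back of an ample divisor on $A$. As $a_i(X)$ is irreducible and $a_i|_S = a|_S$, we get (3).

By (3), $a(S_t) = a(S) + h_i(t)$ for every $i$. Thus $h_i(t) - h_j(t)$ stabilizes $a(S)$ for all $t \in U$, and (4) follows.
\end{proof}

\section{Torelli theorem for surfaces with a pencil of genus at least two or with $q \ge 3$} \label{section: Torelli}

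We keep the notation of \S \ref{section: geometry}.

\subsection{The case when $\dim a(S) = 1$} \label{subsection: curve}
Let $S \to B$ be a fibration over a curve of genus $g(B) \ge 1$, and take $A$ to be the Jacobian of $B$, with $B \subset A$. By Proposition \ref{prop: forms} (3), each $a_i$ maps $X$ onto $B$. For general $b \in B$, the morphism $(a_i, \pi): X \to B \times T$ is smooth over $(b, t_0)$ with connected fiber. Therefore all its fibers are connected. Its smooth fibers have genus at least two, because $S$ is of general type.

Let $\Delta_i \subset B$ be the finite set of critical values of $a_i$. For $b \notin \Delta_i$, the smooth surface $X_{i,b} = a_i^{-1}(b)$ is fibered over $T$.

\begin{lemma} \label{lem: 1-forms}
Let $t \in U$, and suppose that $(a|_{S_t})_*\omega_{S_t}$ is M-regular. Let $F$ be a smooth fiber of $S_t \to a(S_t)$ such that $b_i := a_i(F) \notin \Delta_i$ for all $i$. Then the restriction map
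$$
\bigoplus_{i=1}^k H^1(X_{i,b_i}, \QQ) \to H^1(F, \QQ)
$$
is surjective.
\end{lemma}

\begin{proof}
Let $\alpha \in D$ and $\sigma \in H^0(X, \Omega_X^2 \otimes a_i^*\alpha)$. Trivialize $\alpha$ near $b_i$, and let $z$ be the pull-back by $a_i$ of a local coordinate of $B$ at $b_i$. By Proposition \ref{prop: forms} (2), $\sigma \wedge dz = 0$. By the exact sequence
$$
0 \to \Omega^1_{X_{i,b_i}} \xrightarrow{\ \wedge dz\ } \Omega^2_X|_{X_{i,b_i}} \to \Omega^2_{X_{i,b_i}} \to 0,
$$
we may write $\sigma = \varphi \wedge dz$ along $X_{i,b_i}$ for a holomorphic $1$-form $\varphi$ on $X_{i,b_i}$. Under the adjunction isomorphism $\omega_{S_t}|_F \simeq \omega_F$, the section $\sigma|_{S_t}$ restricts to $\varphi|_F$, up to a nonzero scalar. By Proposition \ref{prop: forms} (1) and Lemma \ref{lem: generation} (2), these restrictions span $H^0(F, \omega_F)$. Together with their conjugates, they span $H^1(F, \CC)$.
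\end{proof}

\begin{lemma} \label{lem: trivial}
Suppose that $H^1(X_{i,b}, \QQ) \to H^1(F, \QQ)$ is surjective for some $i$, some $b \notin \Delta_i$ and some smooth fiber $F$ of $X_{i,b} \to T$. Then $\CS \to U$ is isotrivial.
\end{lemma}

\begin{proof}
By the assumption, $q(X_{i,b}) \ge g(T) + g(F)$. Let $K = \CC(B)$, and let $X_K$ be the generic fiber of $a_i$. Then $X_{\overline{K}}$ has the same irregularity as $X_{i,b}$. The fiber $C$ of $X_K \to T_K$ over $t_0$ is the generic fiber of $S \to B$. By \cite[Lemme]{Beauville}, the irregularity of a fibered surface is at most the sum of the genera of the base and the fiber, and the equality forces the fibration to be birationally a product. Thus the relatively minimal model of $X_{\overline{K}} \to T_{\overline{K}}$ is $C_{\overline{K}} \times T_{\overline{K}}$.

We obtain a retraction $X_{\overline{K}} \to C_{\overline{K}}$ which is an isomorphism on each smooth fiber over $T_{\overline{K}}$. Two such retractions differ by a map from an open subset of $T_{\overline{K}}$ to the finite group $\mathrm{Aut}(C_{\overline{K}})$, whose value at $t_0$ is the identity. Hence the retraction is unique, and it is defined over $K$. It gives a rational map $X \dashrightarrow S$ whose restriction to $S_t$ is birational for every $t \in U$. Birational minimal surfaces of general type are isomorphic, so we are done.
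\end{proof}

\begin{theorem} \label{thm: pencil}
Let $S$ be a minimal surface of general type fibered over a curve $B$ with $g(B) \ge 2$. Then every family with constant periods which has $S$ as a fiber is isotrivial.
\end{theorem}

\begin{proof}
The curve $B$ has finite stabilizer in its Jacobian. Thus $k \le 1$ by Proposition \ref{prop: forms} (4), and $(a|_S)_*\omega_S$ is M-regular by Lemma \ref{lem: generation} (1). By Lemma \ref{lem: 1-forms}, $k=1$ and the assumption of Lemma \ref{lem: trivial} holds.
\end{proof}

\subsection{The case when $\dim a(S) = 2$}

\begin{theorem} \label{thm: q3}
Let $S$ be a minimal surface of general type with $q(S) \ge 3$. Then every family with constant periods which has $S$ as a fiber is isotrivial.
\end{theorem}

\begin{proof}
By Theorem \ref{thm: pencil}, we may assume that $S$ has no fibration over a curve of genus at least two. Take $A = \Alb(S)$ and $Y = a(S)$. Then $Y$ is a surface. It has finite stabilizer: otherwise, its image in the quotient of $A$ by an elliptic curve would be a curve generating an abelian variety of dimension at least two.

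Fix $t \in U$. By Lemma \ref{lem: generation}, $\omega_S \otimes a^*\alpha$ has a nonzero section for some $\alpha \in D$. Hence $k=1$ by Proposition \ref{prop: forms}, and we replace $a$ by $a_1$. Now $a(X) = a(S_t) = Y$. Let $X \to Z \to Y$ be the Stein factorization of $a$. Then $S_t \to Z$ is surjective and generically finite. It suffices to prove that it is birational.

Let $y \in Y$ be a general point, so that $a: X \to Y$ is smooth and $a|_{S_t}$ is \'etale over $y$. Let $\theta$ be a local generator of $\omega_Y$ at $y$. Take $\alpha \in D$ and $\sigma \in H^0(X, \Omega_X^2 \otimes a^*\alpha)$, and trivialize $\alpha$ near $y$. By Proposition \ref{prop: forms} (2), we have $\sigma = \psi \cdot a^*\theta$ for a holomorphic function $\psi$ near $a^{-1}(y)$. This function is constant on each connected component of the compact curve $a^{-1}(y)$.

On the other hand, $\theta$ identifies the fiber of $(a|_{S_t})_*\omega_{S_t}$ at $y$ with the space of all functions on the finite set $S_t \cap a^{-1}(y)$. By Lemma \ref{lem: generation} and Proposition \ref{prop: forms} (1), this space is spanned by the restrictions of the functions $\psi$. Therefore no component of $a^{-1}(y)$ meets $S_t$ twice, i.e., $S_t \to Z$ has degree one.
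\end{proof}

\section{Surfaces with irregularity one: topology and slope} \label{section: q1}

In this section, $q(S) = 1$, and $\CS \to U$ is a non-isotrivial family with constant periods over a curve. We apply \S \ref{subsection: curve} to the Albanese fibration of $S$, and write $E = B = A$.

Since $h_i - h_j$ is non-constant for $i \ne j$, we may fix $t \in U$ such that the finite sets
$$
\Delta'_i = \Delta_i + h_i(t) \subset E
$$
are pairwise disjoint. Let $f = a|_{S_t}: S_t \to E$. Let $E^\circ \subset E$ be the complement of all $\Delta'_i$ and of the critical values of $f$, and set $\VV = (R^1f_*\QQ)|_{E^\circ}$.

\subsection{Splitting of the Jacobians}

\begin{lemma} \label{lem: splitting}
Suppose that $f_*\omega_{S_t}$ is M-regular. Then there is an orthogonal decomposition $\VV = \VV' \oplus \VV''$ into nonzero sub-variations of Hodge structure such that, at each point of $E \setminus E^\circ$, at least one of $\VV'$ and $\VV''$ has trivial local monodromy.
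\end{lemma}

\begin{proof}
The morphism $a'_i = a_i + h_i(t): X \to E$ restricts to $f$ on $S_t$, and it is smooth outside $\Delta'_i$. Let $\VV_i \subset \VV$ be the image of the restriction map from $R^1a'_{i*}\QQ$. It is a sub-variation of Hodge structure with trivial local monodromy outside $\Delta'_i$. By Lemma \ref{lem: 1-forms}, $\sum_i \VV_i = \VV$. By Lemma \ref{lem: trivial}, $\VV_i \ne \VV$ for every $i$.

We may assume that $\VV_1 \ne 0$. Let $\VV' = \VV_1$, and let $\VV''$ be its orthogonal complement for the intersection form. Then $\VV'' \simeq \VV/\VV_1$ is a quotient of $\bigoplus_{i \ge 2} \VV_i$. As the sets $\Delta'_i$ are disjoint, $\VV''$ has trivial local monodromy at the points of $\Delta'_1$. At all other points, $\VV'$ does.
\end{proof}

\subsection{Homology of the Albanese fiber}

\begin{theorem} \label{thm: q1}
There is an isogeny $E' \to E$ such that, for a smooth fiber $F$ of $S \times_E E' \to E'$, the image of $H_1(F, \ZZ) \to H_1(S \times_E E', \ZZ)$ is not cyclic.
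\end{theorem}

\begin{proof}
For a given isogeny, these maps form a morphism of local systems over the connected open subset of $E' \times U$ where $\CS \times_E E' \to E' \times U$ is smooth. Thus it is enough to prove the statement for $S_t$. Write $S' = S_t \times_E E'$.

\textbf{Step 1}. Suppose that $f_*\omega_{S_t}$ is not M-regular. By \eqref{eq: CJ}, it has a torsion line bundle as a direct summand. Choose an isogeny which trivializes this line bundle. By the Leray spectral sequence, $q(S') = h^1(S', \omega_{S'}) \ge 2$. The kernel of $H^1(S', \QQ) \to H^1(F, \QQ)$ is $H^1(E', \QQ)$. Hence the image of $H_1(F, \ZZ)$ has rank at least two.

\textbf{Step 2}. From now on, we may use the decomposition in Lemma \ref{lem: splitting}. Let $\KK$ be the intersection of the images of $\VV'$ and $\VV''$ in $(R^1f_*(\QQ/\ZZ))|_{E^\circ}$. Its stalk at $f(F)$ is $J' \cap J''$, where $J'$ and $J''$ are the complementary abelian subvarieties of the Jacobian $J(F)$ defined by $\VV'$ and $\VV''$. By \cite[Corollary 12.1.4]{Birkenhake_Lange}, $J' \cap J''$ is the kernel of the polarization induced on $J'$. Thus
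$$
J' \cap J'' \simeq G \times G
$$
for a finite abelian group $G$. If $G = 0$, then $J(F) \simeq J' \times J''$ as principally polarized abelian varieties, which contradicts the irreducibility of the theta divisor. Hence $G \ne 0$.

By Lemma \ref{lem: splitting}, all local monodromies of $\KK$ are trivial. Therefore $\KK$ becomes constant after a base change by an isogeny. Such a base change preserves the conclusion of Lemma \ref{lem: splitting}. We make it without changing the notation.

\textbf{Step 3}. Let $u \in H^0(E^\circ, \KK)$ and $z \in E \setminus E^\circ$. On a punctured disc around $z$, one of $\VV'$ and $\VV''$ is constant, so $u$ is the image of a single-valued section $v$ of $\VV$ there. By the local invariant cycle theorem, $v$ extends to a section of $R^1f_*\QQ$ over the disc. Thus $u$ extends to a global section $\bar{u}$ of $R^1f_*(\QQ/\ZZ)$. Consider the exact sequence
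$$
H^1(S_t, \QQ/\ZZ) \to H^0(E, R^1f_*(\QQ/\ZZ)) \xrightarrow{\ d_2\ } H^2(E, \QQ/\ZZ) = \QQ/\ZZ.
$$
The pull-back by an isogeny of degree $n$ is the multiplication by $n$ on the last group. Hence a suitable isogeny kills the finitely many classes $d_2(\bar{u})$. For this isogeny, the image of
$$
H^1(S', \QQ/\ZZ) \to H^1(F, \QQ/\ZZ)
$$
contains $G \times G$. This image is $\mathrm{Hom}(H, \QQ/\ZZ)$, where $H$ is the image of $H_1(F, \ZZ)$ in $H_1(S', \ZZ)$. If $H$ were cyclic, all finite subgroups of $\mathrm{Hom}(H, \QQ/\ZZ)$ would be cyclic. Thus $H$ is not cyclic.
\end{proof}

\begin{coro} \label{coro: slope}
We have $K_S^2 \ge 4\chi(\CO_S)$, and the fundamental group of a smooth Albanese fiber has non-cyclic image in $\pi_1(S)$.
\end{coro}

\begin{proof}
Let $S' = S \times_E E'$ be as in Theorem \ref{thm: q1}. The second statement follows from $\pi_1(S') \subset \pi_1(S)$. Since $E'$ is elliptic, the relatively minimal fibration $S' \to E'$ has slope $K_{S'}^2/\chi(\CO_{S'}) = K_S^2/\chi(\CO_S)$. By Xiao \cite[Theorem 1]{Xiao}, if the slope is less than four, then the image of $\pi_1^{\mathrm{alg}}(F)$ in $\pi_1^{\mathrm{alg}}(S')$ has order at most two. This contradicts Theorem \ref{thm: q1}.
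\end{proof}

\section{The period map: finiteness and examples}

\subsection{Finiteness}

\begin{coro} \label{coro: finite}
Under any of the assumptions (1)--(4) in Corollary \ref{coro: main3}, the map germ $\mathcal{P}_S$ is finite.
\end{coro}

\begin{proof}
Each assumption is invariant under deformation; for (1), see \cite{Catanese}. If (4) holds and $q(S) \ge 2$, then the Albanese image of $S$ is a curve by the Severi inequality \cite{Pardini}, so (1) holds. Therefore, by Theorem \ref{thm: pencil}, Theorem \ref{thm: q3} and Corollary \ref{coro: slope}, a family with constant periods is isotrivial as soon as one of its fibers is a deformation of $S$.

By boundedness, all deformations of $S$ occur as fibers of finitely many families. In the base of each, consider the set of points at which the rational Hodge structures $H^1$ and $H^2$ are isomorphic to those of $S$. An isomorphism is a Hodge class in a $\mathrm{Hom}$ variation. Thus, by the algebraicity of Hodge loci \cite{CDK}, this set is a countable union of irreducible algebraic subvarieties. On a resolution of each of them, the local period maps take countably many values, so the periods are constant. It follows that only countably many isomorphism classes of deformations of $S$ have the same Hodge structures as $S$.

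The map from $\Def(S)$ to the Gieseker moduli space has finite fibers, by \cite{Burns_Wahl} and the finiteness of $\mathrm{Aut}(S)$. Hence the fiber of $\mathcal{P}_S$ through the origin is a countable analytic set. The origin is isolated in it, which means that $\mathcal{P}_S$ is finite.
\end{proof}

\subsection{Examples}
Let $E$ be an elliptic curve. For $j = 1, 2, 3$, let $C_j \to E$ be a double cover branched over a set $P_j$ of $2d_j > 0$ points. Denote by $H^1(C_j)^-$ the anti-invariant part of $H^1(C_j, \QQ)$.

\begin{prop} \label{prop: example1}
For every integer $\chi \ge 2$, there is a non-isotrivial family with constant periods whose fibers satisfy $q = 1$, $\chi(\CO) = \chi$ and $K^2 = 4\chi$.
\end{prop}

\begin{proof}
Let $E_j \to \PP^1$ $(j=1,2)$ be the double cover branched over $0, 1, \infty, \lambda_j$, where $\lambda_1 \ne \lambda_2$. The normalization $F$ of $E_1 \times_{\PP^1} E_2$ has genus two. For $t \in E$ with $P_1 \cap (P_2 + t) = \emptyset$, let $M_t = C_1 \times_E C_2$, where the second map is translated by $t$. Then $M_t$ is a smooth curve of genus $2(d_1+d_2)+1$.

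The group $(\ZZ/2)^2$ acts on both fiber products, hence diagonally on $F \times M_t$. The quotient has only nodes, and the quotient map is \'etale outside them. Its minimal resolution $S_t$ is a minimal surface of general type with $K_{S_t}^2 = 4(d_1+d_2)$. By the K\"unneth formula, $H^1(S_t, \QQ) = H^1(E, \QQ)$, and $H^2(S_t, \QQ)$ is the sum of algebraic classes and
$$
\left(H^1(E_1, \QQ) \otimes H^1(C_1)^-\right) \oplus \left(H^1(E_2, \QQ) \otimes H^1(C_2)^-\right).
$$
Thus the periods are constant, $q(S_t) = 1$, and $\chi(\CO_{S_t}) = d_1 + d_2$. The set of critical values of the Albanese map is $P_1 \cup (P_2+t)$. It varies with $t$ modulo automorphisms of $E$, so the family is not isotrivial.
\end{proof}

The next family is obtained by slicing the $3$-fold of Ein and Lazarsfeld \cite{Ein_Lazarsfeld}.

\begin{prop} \label{prop: example2}
There is a non-isotrivial family with constant periods whose fibers have $q=2$ and ample canonical bundle.
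\end{prop}

\begin{proof}
For $t \notin P_1 + P_2 + P_3$, let $A_t = \{x_1+x_2+x_3 = t\} \subset E^3$. Its preimage in $C_1 \times C_2 \times C_3$ is smooth, and the diagonal involution $\iota$ acts freely on it. The quotient $S_t$ is a $(\ZZ/2)^2$-cover of $A_t \simeq E^2$ with branch divisor
$$
\{x_1 \in P_1\} \cup \{x_2 \in P_2\} \cup \{x_1+x_2 \in t - P_3\}.
$$
This divisor is ample, so $K_{S_t}$ is ample. The three intermediate double covers are the surfaces $(C_i \times C_j)/\iota$, which do not depend on $t$. Hence $H^1(S_t, \QQ) = H^1(E^2, \QQ)$ and
$$
H^2(S_t, \QQ) = H^2(E^2, \QQ) \oplus \bigoplus_{i<j} \left(H^1(C_i)^- \otimes H^1(C_j)^-\right),
$$
so the periods are constant. Since these double covers are all ramified, $S_t \to A_t$ is the Albanese map.

An isomorphism $S_t \simeq S_{t'}$ induces an affine automorphism of $E^2$ matching the branch divisors. There are countably many choices for its linear part. For fixed $t$ and a fixed linear part, the components $\{x_1 \in P_1\}$ and $\{x_2 \in P_2\}$ allow only finitely many translations. Thus $S_t$ is isomorphic to at most countably many $S_{t'}$.
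\end{proof}

\begin{remark}
The weight one periods cannot be omitted from Theorem \ref{thm: main1}. Let $C \to B$ be a connected \'etale double cover of a curve of genus two, let $F$ be a fixed hyperelliptic curve, and let $S$ be the quotient of $C \times F$ by the diagonal involution. Then $H^2(S, \QQ)$ depends only on the one dimensional Prym variety of $C \to B$, while $B$ has three moduli.
\end{remark}

\end{document}
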